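\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm,bm}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\nodes}{\mathcal{N}_h}
\newcommand{\Treg}{\mathcal{T}_h^{\rm reg}}
\newcommand{\Tlay}{\mathcal{T}_h^{\rm lay}}
\newcommand{\ctr}{\mathbin{\lrcorner}}

\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
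\newtheorem{lemma}{Lemma}

\begin{document}

\title{A stable second-order Yee scheme for curved conductors and dielectrics by cut finite element exterior calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the staircase error of Yee's finite difference time domain scheme can be removed without losing explicitness, conservation or any part of the time step. The setting is a three-dimensional cavity with a smooth perfectly conducting wall and smooth interfaces between possibly anisotropic dielectrics, in arbitrary position relative to a Cartesian grid. Only the two constitutive matrices are changed, and only in a strip of width $O(h)$ around these surfaces. Both remain sparse, symmetric and positive definite. The scheme conserves an energy and both Gauss laws, and it is stable up to the Courant limit of the uncut grid. We prove that it has no spurious modes, that its eigenfrequencies converge with order two, and that its fields converge in $L^2$ with order two away from the surfaces and with order $3/2$ globally. The matrices come from a ghost-stabilised product of differential forms that respects the transmission conditions, and from a sparse approximate inverse of this product that loses no accuracy.
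\smallskip\\
\textbf{MSC:} 65M06, 65M12, 65N25, 65N30, 78M20
\smallskip\\
\textbf{Key words:} Yee scheme, cut finite element method, FEEC, ghost penalty, Maxwell's equations
\end{abstract}

\section{Introduction}

Yee's scheme \cite{yee} is probably the most widely used method that discretises the de Rham complex on a mesh which ignores the geometry. In terms of Finite Element Exterior Calculus (FEEC) \cite{arnold}, it is the lowest-order complex on a Cartesian grid with lumped inner products. If $d$ is the scaled incidence matrix between edges and faces, it advances Maxwell's equations by
\begin{equation}\label{eq:yee}
\bm D^{m+\frac12}=\bm D^{m-\frac12}+\Delta t\,d\bm H^m,\qquad
\bm B^{m+1}=\bm B^m-\Delta t\,d^{\top}\!\bm E^{m+\frac12},\qquad
\bm E=\sM\bm D,\quad \bm H=\sN\bm B .
\end{equation}
The two Gauss laws are preserved for any constitutive matrices $\sM$ and $\sN$. The scheme is explicit if these matrices are sparse, and it conserves an energy if they are symmetric and positive definite. With Yee's choice it is second-order accurate in a box \cite{monksuli}. A curved conductor or material interface, however, is replaced by a staircase, and second order is lost \cite{cangellaris,haggblad}. It is a long-standing question whether a local change of $\sM$ and $\sN$ can restore the order while keeping the other properties and the time step.

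For conductors, Dey and Mittra \cite{dey} weight the unknowns by cut lengths and areas. Small cuts then restrict the time step, and discarding them at a fixed threshold brings back a first-order error \cite{nieter}. The wider stencils of \cite{zagorodnov} recover the time step, with second order observed in computations. For dielectrics, subpixel smoothing \cite{farjadpour} reduces the error considerably. Bauer, Werner and Cary \cite{bauer} obtained second-order eigenfrequencies from a matrix that is exact on piecewise constant fields, but this matrix is not symmetric and the time stepping is unstable. Its symmetrised version is stable and ultimately of first order \cite{werner}. Other approaches give up the form \eqref{eq:yee}, by using one-sided differences \cite{ditkowski} or an implicit layer of fitted finite elements \cite{rylander}.

The Cut Finite Element Method (CutFEM) controls small cuts by a ghost penalty \cite{burman}. For the scalar wave equation, penalised mass matrices were studied in \cite{sticko} and lumped ones in \cite{bhl}. Di Pietro, Droniou and Nilsson \cite{ddn} recently defined ghost-stabilised $L^2$-products for forms of any degree, and used them to discretise the Hodge Laplace equation on unfitted meshes. Their work is our starting point. Its products cannot be inserted in \eqref{eq:yee} as they stand: they do not treat material interfaces, their inverses are not sparse, and they give the time step only up to a constant.

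In this paper we answer the question above affirmatively for smooth surfaces in three dimensions. We construct sparse, symmetric and positive definite matrices $\sM$ and $\sN$ which coincide with Yee's at distance more than $10h$ from the wall and the interfaces. For small $h$, and uniformly in the position of the grid, the scheme \eqref{eq:yee} then has the following properties.
\begin{enumerate}[label=(\roman*)]
\item It is stable whenever $\Delta t<h/(\sqrt3\,c)$, where $c$ is the largest speed of light in the cavity. This is the Courant limit of the uncut grid (Theorem~\ref{thm:stability}).
\item Its spectrum converges with the right multiplicities and without spurious modes, and each eigenvalue has error $O(h^2)$ (Theorem~\ref{thm:spectrum}).
\item For smooth solutions, the $L^2$-error is $O(h^2)$ on compact sets away from the surfaces, and $O(h^{3/2})$ on the whole grid (Theorem~\ref{thm:time}).
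\end{enumerate}
To our knowledge, these properties have not been proved together for any scheme with curved conductors in three dimensions. For curved dielectric interfaces we know of no earlier scheme of the form \eqref{eq:yee} that is both stable and of second order.

The construction has three steps. First, we correct the finite element forms near an interface by a chain homotopy, so that they reproduce the jump of the field while the incidence matrices stay unchanged. The local piecewise constant fields used there are those of \cite{bauer} and of immersed finite elements \cite{cgz}; here they enter through a Gram matrix, which is symmetric by construction. Second, we use a patchwise ghost penalty, as in \cite{burman}, whose local kernel consists of closed forms. Such a penalty absorbs the whole contribution of the cut cells to the Courant condition. Third, we replace the inverse of the ghost product by a sparse matrix which is smaller than the true inverse and agrees with it to first order on smooth fields. This combines the symmetrisation of a stationary iteration \cite{xu} with an exactness requirement similar to that of approximate dual splines \cite{chui}. The error analysis compares a primal and a dual interpolator, as in the theory of discrete Hodge operators \cite{hiptmair}, and gains the last half order from a discrete trace inequality.

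Section~\ref{sec:model} presents the equations and Yee's scheme, and Section~\ref{sec:grid} the unfitted grid. Section~\ref{sec:forms} contains the correction at interfaces. The ghost product and its sparse inverse are built in Section~\ref{sec:ghost}. Section~\ref{sec:tools} prepares the error analysis, and Section~\ref{sec:scheme} proves stability and convergence.

\section{The model problem}\label{sec:model}

\subsection{Hodge wave equation}

Let $\Omega\subset\RR^3$ be a bounded domain with $C^\infty$ boundary. Let $\Gamma\subset\Omega$ be a compact $C^\infty$ surface without boundary, possibly empty or disconnected. We set $\Sigma\coloneqq\Gamma\cup\partial\Omega$ and fix a smooth unit normal $\nu$ on $\Sigma$, outward on $\partial\Omega$, which we identify with a $1$-form. Jumps across $\Gamma$ are written $[u]=u^+-u^-$, with $\nu$ pointing to the plus side.

For $0\le j\le3$, let $\alpha_j$ be a field of symmetric, uniformly positive definite maps of $\Alt^j\RR^3$, smooth up to $\Sigma$ from each side. We equip $L^2\Lambda^j\Omega$ with the product $(u,v)_\alpha\coloneqq\int_\Omega\alpha_ju\cdot v$. The exterior derivative $d$ has domain $H\Lambda^j\Omega\coloneqq\{u\in L^2:du\in L^2\}$, and $\delta$ is its adjoint for these products. We fix $k\in\{0,1,2\}$, \emph{assume that $\alpha_k$ is scalar}, and seek a $k$-form $u(t)$ and a $(k+1)$-form $z(t)$ such that
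\begin{equation}\label{eq:wave}
\dot z=du,\qquad \dot u=-\delta z .
\end{equation}
The speed $c$ is defined by $c^2\coloneqq\sup_\Omega|\alpha_{k+1}|/\alpha_k$, where $|\alpha_{k+1}|$ is the largest eigenvalue.

Maxwell's equations are the case $k=1$, with $u=\bm H$, $z=\bm D$, $\alpha_1=\mu$, $\alpha_2=\varepsilon^{-1}$ and $\alpha_0=\alpha_3=1$. The permittivity $\varepsilon$ may be a full tensor. The cases $k=0$ and $k=2$ describe acoustics with a hard and a soft wall.

\begin{remark}[The conducting wall]
Since $\bm H$ is the $1$-form, the condition $\nu\times\bm E=0$ is part of the definition of $\delta$ and requires no boundary term. Weak imposition of essential conditions on cut boundaries has been observed to damage computed Maxwell spectra \cite{cutmaxwell}.
\end{remark}

We use the following regularity theorem. If $u\in D(d)\cap D(\delta)$, $m\ge0$ is an integer, and $du,\delta u\in H^m(\Omega\setminus\Gamma)$, then
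\begin{equation}\label{eq:regularity}
\|u\|_{H^{m+1}(\Omega\setminus\Gamma)}\le C_m\big(\|u\|_{L^2(\Omega)}+\|du\|_{H^m(\Omega\setminus\Gamma)}+\|\delta u\|_{H^m(\Omega\setminus\Gamma)}\big).
\end{equation}
This is immediate in degrees $0$ and $3$, and is due to Weber \cite{weber} in degrees $1$ and $2$. In particular $D(d)\cap D(\delta)$ embeds compactly in $L^2$. Hence $d$ has closed range, and the $k$-forms orthogonal to $\Ker d$ have an orthonormal basis of eigenforms of $\delta d$, with eigenvalues $0<\lambda_1\le\lambda_2\le\dots\to\infty$.

We call a $j$-form \emph{compatible} if it belongs to $D(d)\cap D(\delta)$ and is $C^2$ up to $\Sigma$ from each side, and we write $\|u\|_{C^2}$ for its piecewise $C^2$-norm. Compatible forms satisfy
\begin{equation}\label{eq:transmission}
\nu\wedge[u]=0,\qquad \nu\ctr[\alpha_ju]=0\qquad\text{on }\Gamma .
\end{equation}
By \eqref{eq:regularity}, eigenforms and their exterior derivatives are compatible. A solution of \eqref{eq:wave} is called \emph{smooth} if it is $C^3$ in time with values in the compatible forms. For example, initial values in $C_c^\infty(\Omega\setminus\Gamma)$ give a smooth solution, because the evolution preserves the domain of each power of $d\delta+\delta d$.

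\subsection{Yee's scheme in the language of FEEC}

Consider a Cartesian grid of open cubes of side $h$. For a cube $T$ with centre $x_T$, we denote by $aT$ the closed concentric cube of side $ah$. Each $j$-dimensional face $\sigma$ of the grid has a midpoint $x_\sigma$ and a set $A\subset\{1,2,3\}$ of tangent directions, called its type. Its basis form $e_\sigma$ is $dx^A$ multiplied by the indicator function of the corresponding interval in each direction of $A$, and by the one-dimensional hat function in each other direction. For a vertex $x$ we write $\varphi_x\coloneqq e_x$. The \emph{grid forms} $v=\sum_\sigma v_\sigma e_\sigma$ constitute a subcomplex of the de Rham complex, on which $d$ is $h^{-1}$ times the incidence matrix.

Yee's matrices are assembled from the vertex quadrature
\begin{equation}\label{eq:lumped}
m_T(v,w)\coloneqq\frac{h^3}{8}\sum_{p\text{ vertex of }T}\alpha_j(x_T)\,v|_T(p)\cdot w|_T(p).
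\end{equation}
They are diagonal when $\alpha_j$ is scalar. The quadrature is exact when $\alpha_j$ and $v$ are constant.

\begin{lemma}[Courant bound on one cube]\label{lem:cube}
If $T\subset\Omega\setminus\Gamma$, every grid $k$-form satisfies $m_T(dv,dv)\le12c^2h^{-2}m_T(v,v)$.
\end{lemma}

\begin{proof}
It suffices to take $\alpha_j=1$ for all $j$. The grid forms on $T$ are then the graded tensor product of three one-dimensional complexes, each with the trapezoidal product. Accordingly $d=d_1+d_2+d_3$, where $\|d_i\|\le2/h$, $d_i^2=0$, and $d_id_l^*+d_l^*d_i=0$ for $i\ne l$. Thus $dd^*+d^*d=\sum_i(d_id_i^*+d_i^*d_i)$. The two terms in each summand have orthogonal ranges, so each summand has norm at most $4/h^2$.
\end{proof}

\section{Unfitted grid}\label{sec:grid}

A cube is \emph{active} if it meets $\Omega$, and $\Omega_h$ is the interior of the union of the closed active cubes. An active cube $T$ is a \emph{layer cube} if $3T$ meets $\Sigma$, and \emph{regular} otherwise. These two sets are denoted by $\Tlay$ and $\Treg$. Let $\nodes$ be the set of vertices of layer cubes, and, for $x\in\nodes$, let $\omega_x$ be the union of the at most eight active cubes with vertex $x$.

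The discrete space $X^j$ consists of the grid $j$-forms restricted to $\Omega_h$. We identify its elements with their coefficient vectors, and set
\[
\langle v,w\rangle\coloneqq h^3\sum_\sigma v_\sigma w_\sigma,\qquad \|v\|_h^2\coloneqq\langle v,v\rangle .
\]
This norm is uniformly equivalent to that of $L^2(\Omega_h)$. For a set $S$ of faces, $\|v\|_{h,S}$ is obtained by summing over $S$ only. For $U\subset\RR^3$, $\|\cdot\|_U$ is the norm of $L^2(U)$.

\begin{assumption}[Resolution]
We have $h\le h_0$, where $h_0>0$ is sufficiently small in terms of $\Omega$, $\Gamma$ and the $\alpha_j$. The position of the grid is arbitrary.
\end{assumption}

The constants in $\lesssim$, $\eqsim$ and $O(\cdot)$ are independent of $h$ and of the position of the grid, and limits as $h\to0$ are taken along arbitrary sequences of grids. A matrix is \emph{local} if it couples only faces at distance $O(h)$. A local matrix has $O(1)$ nonzero entries in each row and column.

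The domain $\Omega_h$ need not be Lipschitz. The following property will be used instead.

\begin{lemma}[Local topology of the active grid]\label{lem:topology}
Fix $R>0$. For small $h$ and every $p\in\overline{\Omega_h}$, the active cubes within distance $Rh$ of $p$ are contained in a contractible union of $O(1)$ closed active cubes.
\end{lemma}

\begin{proof}
Take the smallest box of grid cubes containing all cubes within distance $Rh$ of $p$. If all its cubes are active, we are done. Otherwise $p$ is at distance $O(h)$ from $\partial\Omega$. Choose a signed coordinate vector $e$ with $e\cdot\nu\le-1/\sqrt3$ at the nearest boundary point. In a neighbourhood of $p$ of fixed size, the signed distance to $\partial\Omega$, taken positive in $\Omega$, grows along $e$ at rate at least $1/2$. There, the translate by $he$ of an active cube is active. Prolong the box in the direction $e$ by $O(1)$ slices, until the last slice lies in $\Omega$. The active cubes of the new box form columns attached to that slice, and their union deformation retracts onto it.
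\end{proof}

\section{Differential forms across the interface}\label{sec:forms}

Grid forms cannot approximate a jump that crosses a cube. In this section we associate with each $v\in X^j$ a form $Wv\in H\Lambda^j\Omega$ that can, in such a way that $dW=Wd$.

\subsection{An interpolator and its homotopy}

In one dimension, let $I^0f$ be the continuous piecewise affine function whose value at each node is the mean of $f$ over the interval of length $h$ centred there. If $F$ is a primitive of $g$, set $I^1g\coloneqq(I^0F)'$ and $Kg\coloneqq F-I^0F$. Since $I^0$ reproduces affine functions, these definitions do not depend on $F$, and $K1=0$.

Write a form on $\RR^3$ as $u=a+dx^i\wedge b$, with $a$ and $b$ free of $dx^i$. Letting the above operators act in the variable $x_i$, define $I_iu\coloneqq I^0a+dx^i\wedge I^1b$ and $K_iu\coloneqq Kb$. If $d'$ is the exterior derivative in the other two variables, then
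\[
dK_iu=d'Kb+dx^i\wedge(1-I^1)b,\qquad K_idu=(1-I^0)a-Kd'b .
\]
Hence $1-I_i=dK_i+K_id$, and $I_i$ commutes with $d$. The operators
\[
I\coloneqq I_1I_2I_3,\qquad \cK\coloneqq K_1+I_1K_2+I_1I_2K_3
\]
therefore satisfy
\begin{equation}\label{eq:homotopy}
dI=Id,\qquad 1-I=d\cK+\cK d .
\end{equation}
The form $Iu$ is a grid form. If $\sigma$ has type $A$, then $(Iu)_\sigma$ is the mean over $\sigma$ of the moving average of the component $u_A$ over cubes of side $h$. On a cube $T$, both $Iu$ and $\cK u$ depend only on $u|_{2T}$, and
\begin{equation}\label{eq:Ibounds}
\|Iu\|_{L^\infty(T)}\lesssim h^{-3}\|u\|_{L^1(2T)},\qquad
\|\cK u\|_{L^p(T)}\lesssim h\|u\|_{L^p(2T)}\quad(1\le p\le\infty).
\end{equation}
If $u$ is constant on $2T$, then $Iu=u$ and $\cK u=0$ on $T$. By mollification, \eqref{eq:homotopy} holds whenever $u$ and $du$ are locally integrable.

Forms on $\Omega$ are first extended by reflection. In tubular coordinates $(p,t)$ around $\partial\Omega$, let $\varrho_l(p,t)\coloneqq(p,-lt)$. Set $\cE u\coloneqq u$ in $\Omega$ and $\cE u\coloneqq3\varrho_1^*u-2\varrho_2^*u$ in a fixed exterior collar. On $\partial\Omega$ this multiplies tangential components by $3-2=1$ and normal components by $-3+4=1$. Thus $\cE u$ is Lipschitz across $\partial\Omega$ if $u$ is Lipschitz up to $\partial\Omega$. The operator $\cE$ is bounded in $L^2$. It commutes with $d$ on smooth forms, hence on $H\Lambda^j\Omega$ by density. Consequently,
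\[
J:L^2\Lambda^j\Omega\to X^j,\qquad Ju\coloneqq(I\cE u)|_{\Omega_h},
\]
is uniformly bounded and commutes with $d$. The coefficient $(Ju)_\sigma$ depends only on the values of $u$ within distance $O(h)$ of $\sigma$.

\subsection{Local models}

Let $x\in\nodes$ and let $\bar x$ be its closest point on $\Sigma$. If $\bar x\in\partial\Omega$, let $Y_x^j$ be the space of constant $j$-forms. If $\bar x\in\Gamma$, let $Y_x^j$ consist of the forms $y$ with constant values $y^\pm$ on the two sides of the tangent plane at $\bar x$ such that
\begin{equation}\label{eq:model}
\nu\wedge(y^+-y^-)=0,\qquad \nu\ctr(\alpha^+y^+-\alpha^-y^-)=0,
\end{equation}
where $\nu=\nu(\bar x)$ and $\alpha^\pm=\alpha_j^\pm(\bar x)$. We call the elements of $Y_x^j$ \emph{models}. By the first condition, all models are closed.

\begin{lemma}[Models are determined on one cube]\label{lem:models}
For $y\in Y_x^j$ and any grid cube $T$, we have $\|y\|_{L^\infty(\RR^3)}\lesssim\|Iy\|_{L^\infty(T)}$. If $\bar x\in\Gamma$, the maps $y\mapsto y^\pm$ are bijections onto $\Alt^j\RR^3$ with uniformly bounded inverses.
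\end{lemma}

\begin{proof}
Only the case $\bar x\in\Gamma$ needs a proof. For $\theta\in[0,1]$, put $y_\theta\coloneqq y^-+\theta[y]$. By \eqref{eq:model}, $[y]$ has the form $\nu\wedge\beta$ and is therefore orthogonal to $\alpha^+y^+-\alpha^-y^-$. This reads
\[
[y]\cdot\big((1-\theta)\alpha^++\theta\alpha^-\big)[y]=[y]\cdot(\alpha^--\alpha^+)y_\theta .
\]
Hence $|[y]|\lesssim|y_\theta|$ and $\|y\|_{L^\infty}\lesssim|y_\theta|$. The conditions \eqref{eq:model} amount to $\binom3j$ equations for $2\binom3j$ unknowns, so the choices $\theta=0,1$ prove the second claim.

The moving average of the indicator function of the plus side is a nondecreasing function $f$ of $\nu\cdot\xi$, where $\xi$ is the position. Let $\theta$ and $\theta_\sigma$ be the means of $f$ over $T$ and over a face $\sigma$. Fix a type $A$. The cube $T$ is swept out by translates of a face of type $A$, and the mean of $f$ over the translate by $t$ is a nondecreasing function of $\nu\cdot t$. Its extreme values are thus attained at faces of $T$, and $\theta$ lies between the smallest and the largest $\theta_\sigma$ among the faces of $T$ of type $A$. Since $(Iy)_\sigma=y^-_A+\theta_\sigma[y]_A$, we obtain $|(y_\theta)_A|\le\max_\sigma|(Iy)_\sigma|$ for every $A$. The first claim follows.
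\end{proof}

We can therefore define $\Pi_x:X^j\to Y_x^j$ by letting $\Pi_xv$ be the model $y$ that minimises $\|v-Iy\|_{\omega_x}$. This map is linear, and
\begin{equation}\label{eq:Pi}
\Pi_xIy=y\quad(y\in Y_x^j),\qquad \|\Pi_xv\|_{L^\infty}\lesssim\|v\|_{L^\infty(\omega_x)} .
\end{equation}

\begin{lemma}[Approximation by models]\label{lem:approx}
Fix $R\ge3$. For compatible $u$ and $x\in\nodes$,
\[
\|\cE u-\Pi_xJu\|_{L^1(B(x,Rh))}\lesssim h^4\|u\|_{C^2}.
\]
\end{lemma}

\begin{proof}
Let $\|u\|_{C^2}=1$. If $\bar x\in\partial\Omega$, take $y\coloneqq u(\bar x)$. If $\bar x\in\Gamma$, take $y^\pm\coloneqq u^\pm(\bar x)$, which defines a model by \eqref{eq:transmission}. In the ball, $\cE u-y=O(h)$, except between $\Gamma$ and its tangent plane. That region has volume $O(h^4)$, and the difference is bounded there. So the estimate holds with $y$ in place of $\Pi_xJu$. Finally, $\Pi_xJu-y=\Pi_xI(\cE u-y)=O(h)$ by \eqref{eq:Ibounds} and \eqref{eq:Pi}.
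\end{proof}

\subsection{Conforming reconstruction}

For $v\in X^j$ we define, on $\Omega_h$,
\begin{equation}\label{eq:W}
Gv\coloneqq\sum_{x\in\nodes}\varphi_x\,\cK\Pi_xv,\qquad Wv\coloneqq v+dGv+Gdv .
\end{equation}
Nodes near $\partial\Omega$ contribute nothing, since $\cK$ annihilates constants.

\begin{lemma}[Properties of the reconstruction]\label{lem:W}
The forms $Gv$ and $Wv$ have square integrable exterior derivatives, and $dW=Wd$. On regular cubes, $Gv=0$ and $Wv=v$. If $T\in\Tlay$ and $\omega_T$ is the union of the $\omega_x$ over the vertices of $T$, then
\begin{align}
h^{-1}\|Gv\|_{L^\infty(T)}+\|Wv\|_{L^\infty(T)}&\lesssim\|v\|_{L^\infty(\omega_T)},\label{eq:Wbound}\\
\|WJu-\cE u\|_{L^1(T)}&\lesssim h^4\|u\|_{C^2}\qquad\text{for compatible }u.\label{eq:Wapprox}
\end{align}
\end{lemma}

\begin{proof}
Since models are closed, \eqref{eq:homotopy} gives
\begin{equation}\label{eq:dG}
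dGv=\sum_{x\in\nodes}\big(d\varphi_x\wedge\cK\Pi_xv+\varphi_x(1-I)\Pi_xv\big).
\end{equation}
This form is bounded, and $dWv=dv+dGdv=Wdv$. The bound \eqref{eq:Wbound} follows from \eqref{eq:dG}, \eqref{eq:Ibounds}, \eqref{eq:Pi} and an inverse inequality for $dv$.

Let $T$ be a regular cube with a vertex $x\in\nodes$ near $\Gamma$. The cube $2T$ is at distance at least $h/2$ from $\Gamma$, whereas near $x$ the tangent plane is within $O(h^2)$ of $\Gamma$. So every model at $x$ is constant on $2T$, and $\cK$ annihilates it on $T$. Hence $Gv$ and $Gdv$ vanish on regular cubes.

All eight vertices of a layer cube $T$ belong to $\nodes$, so $\sum_x\varphi_x=1$ and $\sum_xd\varphi_x=0$ on $T$. With $w_x\coloneqq\Pi_xJu-\cE u$, formula \eqref{eq:dG} yields
\[
WJu-\cE u=\sum_x\big(d\varphi_x\wedge\cK w_x+\varphi_x(1-I)w_x\big)+GJdu\qquad\text{on }T .
\]
We bound the sum by \eqref{eq:Ibounds} and Lemma~\ref{lem:approx}, and the last term by \eqref{eq:Wbound}. This proves \eqref{eq:Wapprox}.
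\end{proof}

\section{Ghost penalty and constitutive matrices}\label{sec:ghost}

\subsection{The ghost product}

We penalise the distance to the interpolated models:
\[
s(v,w)\coloneqq\sum_{x\in\nodes}\int_{\omega_x}(v-I\Pi_xv)\cdot(w-I\Pi_xw).
\]
The ghost product on $X^j$ is
\begin{equation}\label{eq:ghost}
(v,w)_s\coloneqq\sum_{T\in\Treg}m_T(v,w)+\sum_{T\in\Tlay}\int_{T\cap\Omega}\alpha_jWv\cdot Ww+\gamma_j\,s(v,w),
\end{equation}
where $\gamma_k\ge1$ is a parameter and $\gamma_j\coloneqq1$ for $j\ne k$. Its matrix $\sM_j$, defined by $\langle\sM_jv,w\rangle=(v,w)_s$, is symmetric and local.

\begin{thm}[Norm equivalence and Courant bound]\label{thm:ghost}
For fixed $\gamma_k$, we have $(v,v)_s\eqsim\|v\|_h^2$ on each $X^j$. There is a number $\gamma_*$, depending only on the upper and lower bounds of the $\alpha_j$, such that, for $\gamma_k\ge\gamma_*$,
\begin{equation}\label{eq:courant}
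(dv,dv)_s\le12c^2h^{-2}(v,v)_s\qquad\forall v\in X^k .
\end{equation}
\end{thm}

\begin{proof}
\emph{1) Norm equivalence.} The upper bound follows from \eqref{eq:Wbound} and $\|v-I\Pi_xv\|_{\omega_x}\le\|v\|_{\omega_x}$. For the lower bound we use the usual path argument, as in \cite[Section~5.2]{ddn}. If $T,T'\subset\omega_x$, then $\|I\Pi_xv\|_T\lesssim\|I\Pi_xv\|_{T'}$ by Lemma~\ref{lem:models}, and therefore
\begin{equation}\label{eq:step}
\|v\|_T\lesssim\|v\|_{T'}+\|v-I\Pi_xv\|_{\omega_x}.
\end{equation}
Given $T\in\Tlay$, start at a point of $T\cap\Omega$ and move away from $\Sigma$ along the normal. This segment stays in $\Omega$ and reaches a regular cube after a length at most $4h$. It provides a chain of $O(1)$ active cubes from $T$ to a regular cube, in which consecutive cubes share a vertex in $\nodes$. We apply \eqref{eq:step} along the chain, square and sum over $T$. Each cube occurs in $O(1)$ chains, so
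\[
\|v\|_{\Omega_h}^2\lesssim\sum_{T\in\Treg}m_T(v,v)+s(v,v).
\]

\emph{2) Courant bound.} Models are closed, so $dv=d(v-I\Pi_xv)$ on $\omega_x$. By \eqref{eq:Wbound} and an inverse inequality,
\[
\sum_{T\in\Tlay}\int_{T\cap\Omega}\alpha_{k+1}Wdv\cdot Wdv+s(dv,dv)\le C\sum_{x\in\nodes}\|dv\|_{\omega_x}^2\le C'h^{-2}s(v,v),
\]
where $C'$ depends only on the bounds of the coefficients. Adding Lemma~\ref{lem:cube} over the regular cubes gives \eqref{eq:courant} as soon as $12c^2\gamma_k\ge C'$.
\end{proof}

From now on $\gamma_k\ge\gamma_*$ is fixed.

\subsection{A sparse inverse}

An explicit scheme needs a local substitute for $\sM_k^{-1}$. A fixed number of steps of a convergent iteration leaves, in general, a small but fixed relative error near $\Sigma$. We avoid this by starting the iteration from an extrapolation that is already consistent.

For $x\in\nodes$, choose a point of $\Omega$ at distance $8h$ from $\bar x$ on the normal through $\bar x$, and a cube $T_x$ whose closure contains it. This cube is regular, lies on one side of the tangent plane at $\bar x$, and touches none of the patches $\omega_{x'}$, since these lie within $3\sqrt3h$ of $\Sigma$. Let $L$ be the set of faces of the cubes in the patches $\omega_x$. Let the \emph{strip} $S$ consist of $L$ and of the faces of the cubes $T_x$. The strip has $O(h^{-2})$ faces, all within $10h$ of $\Sigma$.

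Outside the block $L\times L$, the matrix $\sM_j$ is Yee's. In particular, $\sM\coloneqq\sM_k$ is the direct sum of a block on $L$ and a diagonal matrix.

\begin{thm}[Sparse inverse of the ghost product]\label{thm:inverse}
There is a symmetric local matrix $\sN$ on $X^k$, equal to $\sM^{-1}$ outside the block $S\times S$, such that
\begin{equation}\label{eq:Nbounds}
\tfrac34\,\sM^{-1}\le\sN\le\sM^{-1}
\end{equation}
and, for every compatible $k$-form $u$,
\begin{equation}\label{eq:Ncons}
\|(\sN^{-1}-\sM)Ju\|_h\lesssim h^{3/2}\|u\|_{C^2}.
\end{equation}
\end{thm}

\begin{proof}
\emph{1) Extrapolation.} Define $\sZ:X^k\to X^k$ as follows. For $\sigma\notin L$, set $(\sZ v)_\sigma\coloneqq v_\sigma$. For $\sigma\in L$, fix $x$ with $\sigma\subset\overline{\omega_x}$, and set $(\sZ v)_\sigma\coloneqq(Iy)_\sigma$, where $y\in Y_x^k$ is the model whose value on $T_x$ is the mean of $v$ over $T_x$. By Lemma~\ref{lem:models}, $\sZ$ is well defined, local and uniformly bounded. It reads only coefficients outside $L$, so $\sZ\sM^{-1}$ is local as well.

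Let $v=Ju$ with $\|u\|_{C^2}=1$. By Lemma~\ref{lem:approx} and \eqref{eq:Ibounds}, $v=I\Pi_xv+O(h)$ on $\omega_x$ and on $T_x$. Since $I\Pi_xv=\Pi_xv$ on $T_x$, we get $y=\Pi_xv+O(h)$. Thus $(1-\sZ)Ju$ is $O(h)$ on $L$ and zero elsewhere, so that
\begin{equation}\label{eq:Z}
\|(1-\sZ)Ju\|_h\lesssim h^{3/2}.
\end{equation}

\emph{2) Iteration.} By Theorem~\ref{thm:ghost}, there are fixed $\vartheta>0$ and $q<1$ such that $0\le1-\vartheta\sM\le q$. Set
\[
\sA_0\coloneqq\sZ\sM^{-1},\qquad \sA_{i+1}\coloneqq\sA_i+\vartheta(1-\sM\sA_i).
\]
Then $1-\sA_i\sM=(1-\vartheta\sM)^i(1-\sZ)$. We can thus fix $\ell$, independently of the grid, such that $\sF\coloneqq1-\sA_\ell\sM$ has norm at most $1/2$ for the ghost product. The matrix $\sA\coloneqq\sA_\ell$ is local.

\emph{3) Symmetrisation.} Define the symmetric local matrix
\begin{equation}\label{eq:N}
\sN\coloneqq\sA+\sA^\top-\sA^\top\sM\sA .
\end{equation}
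The adjoint of $\sF$ for the ghost product is $\sF^\dagger=1-\sA^\top\sM$, and expanding gives $\sN\sM=1-\sF^\dagger\sF$. This proves \eqref{eq:Nbounds}. It also gives
\[
\sN^{-1}-\sM=\sN^{-1}\sF^\dagger(1-\vartheta\sM)^\ell(1-\sZ),
\]
so \eqref{eq:Ncons} follows from \eqref{eq:Z}.

Finally, $\sF^\dagger\sF=(1-\sM^{-1}\sZ^\top\sM)(1-\vartheta\sM)^{2\ell}(1-\sZ)$. The range of $1-\sZ$ is supported in $L$, the matrix $\sM$ preserves this property, and $\sZ^\top$ sends vectors supported in $L$ to vectors supported in $S$. Hence the symmetric matrix $\sM^{-1}-\sN=\sF^\dagger\sF\sM^{-1}$ has its range supported in $S$, and it vanishes outside $S\times S$.
\end{proof}

\section{Tools for the error analysis}\label{sec:tools}

Set $\sB_k\coloneqq\sN^{-1}$ and $\sB_j\coloneqq\sM_j$ for $j\ne k$. We equip $X^j$ with the product $b(v,w)\coloneqq\langle\sB_jv,w\rangle$, whose norm satisfies $\|\cdot\|_b\eqsim\|\cdot\|_h$. Orthogonality of discrete forms always refers to $b$. The adjoint of $d$ is denoted by $\delta_h$, and
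\[
\|v\|_{1,h}\coloneqq\|v\|_b+\|dv\|_b+\|\delta_hv\|_b .
\]
On $X^{k+1}$, the matrix $\delta_h=\sN d^\top\sM_{k+1}$ is local, with entries $O(h^{-1})$.

\subsection{The dual interpolator}

Let $P:L^2\Lambda^j\Omega\to X^j$ be the adjoint of $W$, that is, $b(Pu,v)=(u,Wv)_\alpha$ for all $v\in X^j$. By Lemma~\ref{lem:W}, it is uniformly bounded and commutes with the codifferentials. We thus have
\begin{equation}\label{eq:commute}
dJ=Jd\quad\text{on }D(d),\qquad \delta_hP=P\delta\quad\text{on }D(\delta).
\end{equation}
The only consistency error is therefore $J-P$. We measure it by the residual $Ru\coloneqq\sB_j(J-P)u$, whose coefficients are
\[
(Ru)_\sigma=h^{-3}\big(b(Ju,e_\sigma)-(u,We_\sigma)_\alpha\big).
\]
We shall use that the trace inequality on the surfaces parallel to $\Sigma$ implies, for fixed $C$,
\begin{equation}\label{eq:collar}
\|u\|_{\{\xi\in\Omega\,:\,\operatorname{dist}(\xi,\Sigma)<Ch\}}\lesssim h^{1/2}\|u\|_{H^1(\Omega\setminus\Gamma)} .
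\end{equation}

\begin{lemma}[Size of the residual]\label{lem:residual}
\begin{enumerate}[label=(\alph*)]
\item If $u$ is compatible, then $\|Ru\|_{h,S}\lesssim h^{3/2}\|u\|_{C^2}$ and $\|Ru\|_{h,S^c}\lesssim h^2\|u\|_{C^2}$.
\item If $u\in H^1(\Omega\setminus\Gamma)$, then $\|(J-P)u\|_h\lesssim h^{1/2}\|u\|_{H^1(\Omega\setminus\Gamma)}$.
\item If $u,u'\in L^2\Lambda^j\Omega$, then $\|(J-P)u\|_h\to0$ and $b(Ju,Ju')\to(u,u')_\alpha$ as $h\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\|u\|_{C^2}=1$. If $\sigma\notin S$, all cubes containing $\sigma$ in their closure are regular, and
\begin{equation}\label{eq:bulk}
(Ru)_\sigma=h^{-3}\sum_{T:\,\sigma\subset\overline T}\Big(m_T(Iu,e_\sigma)-\int_T\alpha_ju\cdot e_\sigma\Big).
\end{equation}
This expression is bilinear in $(\alpha_j,u)$, and it is bounded in terms of their maximum norms on a box of size $O(h)$ that is centred at $x_\sigma$ and avoids $\Sigma$. It vanishes when both are constant. It is unchanged when the components of both are composed with the point reflection through $x_\sigma$, so it also vanishes when one is constant and the other is linear in $\xi-x_\sigma$. Taylor expansion gives $(Ru)_\sigma=O(h^2)$.

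For $\sigma\in S$, we split $(Ju,e_\sigma)_s-(u,We_\sigma)_\alpha$ according to \eqref{eq:ghost}. There are $O(1)$ nonzero terms. A regular cube contributes $O(h^4)$, because $m_T$ is exact on constants. A layer cube contributes $\int_{T\cap\Omega}\alpha_j(WJu-u)\cdot We_\sigma=O(h^4)$, by Lemma~\ref{lem:W}. A patch contributes $O(h^4)$, because $Ju-I\Pi_xJu=O(h)$ on $\omega_x$ by Lemma~\ref{lem:approx}. With $\sM_j$ in place of $\sB_j$, the residual is therefore $O(h)$ on each of the $O(h^{-2})$ faces of $S$. This proves the claim for $j\neq k$, and for $j=k$ we add \eqref{eq:Ncons}.

(b) The functional \eqref{eq:bulk} is $O(h)$ on constant forms of unit size. The Poincar\'e inequality on each box thus gives $\|Ru\|_{h,S^c}\lesssim h\|u\|_{H^1(\Omega\setminus\Gamma)}$. The operators $J$ and $W$ are local and bounded, and $\sB_j$ is either local or block diagonal with respect to $S$. So $\|Ru\|_{h,S}$ is controlled by the left-hand side of \eqref{eq:collar}.

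(c) By uniform boundedness and density, it suffices to take $u,u'\in C_c^\infty(\Omega\setminus\Gamma)$. The first limit then follows from (b). For small $h$ we have $WJu=Iu$, so $b(Ju,Pu')=(Iu,u')_\alpha\to(u,u')_\alpha$, which gives the second.
\end{proof}

\subsection{A discrete trace inequality}

\begin{lemma}[Homotopy on the active grid]\label{lem:Kh}
There are linear maps $\cK_h:X^j\to X^{j-1}$ such that $1-JW=d\cK_h+\cK_hd$ and $\|\cK_hv\|_h\lesssim h\|v\|_h$.
\end{lemma}

\begin{proof}
We use the method of acyclic carriers. Integration over faces identifies $X^j$ with the cubical cochains of $\overline{\Omega_h}$. Let $f$ be the chain map transposed to $v\mapsto v-J(v|_\Omega)$. The chain $f\sigma$ has bounded coefficients and lies within $O(h)$ of $\sigma$. If $\sigma$ is a vertex, its coefficients sum to zero, because $J1=1$.

By induction on $j=\dim\sigma$, we construct $(j+1)$-chains $\tau\sigma$, with bounded coefficients and within $O(h)$ of $\sigma$, such that
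\[
\partial\tau\sigma=f\sigma-\tau\partial\sigma .
\]
By the induction hypothesis the right-hand side is a reduced cycle, with bounded coefficients, within $O(h)$ of $\sigma$. By Lemma~\ref{lem:topology} it is a boundary in a complex of $O(1)$ active cubes. We take for $\tau\sigma$ the filling of least Euclidean norm in that complex. Only finitely many incidence matrices occur, so its coefficients are bounded.

Define $\cK_0$ by $\int_\sigma\cK_0v=\int_{\tau\sigma}v$. Then $v-J(v|_\Omega)=d\cK_0v+\cK_0dv$. Since $\int_\sigma v=h^jv_\sigma$ in degree $j$, we have $\|\cK_0v\|_h\lesssim h\|v\|_h$. By \eqref{eq:W} and \eqref{eq:Wbound}, $\cK_h\coloneqq\cK_0-JG$ has the required properties.
\end{proof}

\begin{prop}[Regular lifting and trace inequality]\label{prop:lifting}
There is a linear map $\mathcal L_h:X^j\to D(d)\cap D(\delta)$ such that $d\mathcal L_hv=Wdv$ and
\begin{equation}\label{eq:lifting}
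\|\mathcal L_hv\|_{H^1(\Omega\setminus\Gamma)}\lesssim\|v\|_{1,h},\qquad \|v-J\mathcal L_hv\|_h\lesssim h^{1/2}\|v\|_{1,h}.
\end{equation}
In particular,
\begin{equation}\label{eq:trace}
\|v\|_{h,S}\lesssim h^{1/2}\|v\|_{1,h}\qquad\forall v\in X^j .
\end{equation}
\end{prop}

\begin{proof}
Let $J^*$ be the adjoint of $J$ for $(\cdot,\cdot)_\alpha$ and $b$. By \eqref{eq:commute}, $\delta J^*=J^*\delta_h$. Let $dp$ be the orthogonal projection of $Wv-J^*v$ onto the closed subspace $dH\Lambda^{j-1}\Omega$, and set $\mathcal L_hv\coloneqq u\coloneqq Wv-dp$. Then $du=Wdv$. Moreover $u-J^*v$ is orthogonal to all exact forms, so $\delta u=J^*\delta_hv$. The first bound in \eqref{eq:lifting} now follows from \eqref{eq:regularity}.

Set $e\coloneqq v-Ju$. By Lemma~\ref{lem:Kh}, $e=da+\cK_hdv$ with $a\coloneqq\cK_hv+Jp$. We have
\[
b(Pu,da)=(u,dWa)_\alpha=(J^*v,dWa)_\alpha=b(v,JWda).
\]
Using Lemma~\ref{lem:Kh} again, $b(v-Pu,da)=b(v,d\cK_hda)=b(\delta_hv,\cK_hda)$. Together with Lemma~\ref{lem:residual}(b), this gives
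\[
|b(e,da)|\le|b(\delta_hv,\cK_hda)|+|b((J-P)u,da)|\lesssim h^{1/2}\|v\|_{1,h}\|da\|_b .
\]
Since $\|e-da\|_b\lesssim h\|v\|_{1,h}$, we obtain $\|da\|_b\lesssim h^{1/2}\|v\|_{1,h}$, and then the same bound for $e$. Finally, $\|v\|_{h,S}\le\|e\|_h+\|Ju\|_{h,S}$, and the last term is bounded by \eqref{eq:collar}.
\end{proof}

\subsection{Cohomology and Poincar\'e inequality}

Let $0<\lambda_{h,1}\le\lambda_{h,2}\le\cdots$ be the nonzero eigenvalues of $\delta_hd=\sN d^\top\sM_{k+1}d$ on $X^k$. Let $v_{h,1},v_{h,2},\dots$ be corresponding orthonormal eigenvectors. They span $(\Ker d)^\perp=\Ima\delta_h$.

\begin{prop}[Limit of the spectrum]\label{prop:limit}
For small $h$, the map $J$ induces an isomorphism from the de Rham cohomology of $\Omega$ onto the cohomology of $(X^\bullet,d)$. For each $i$, $\lambda_{h,i}\to\lambda_i$ as $h\to0$.
\end{prop}

\begin{proof}
\emph{1) Cohomology.} Surjectivity follows from Lemma~\ref{lem:Kh}. If $du=0$, $\delta u=0$ and $Ju$ is exact, then $b(Ju,Pu)=0$ by \eqref{eq:commute}. On the finite-dimensional space of harmonic forms, $b(Ju,Pu)$ converges to $(u,u)_\alpha$ by Lemma~\ref{lem:residual}(c). So $u=0$ if $h$ is small.

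\emph{2) Upper bound.} Let $u$ lie in the span of the first $i$ eigenforms, and let $v$ be the projection of $Ju$ onto $(\Ker d)^\perp$. Since $u\in\Ima\delta$, we have $Pu\in(\Ker d)^\perp$, so $\|v-Ju\|_b\le\|(J-P)u\|_b\to0$. Also $dv=Jdu$. Lemma~\ref{lem:residual}(c) and the min--max principle give $\limsup\lambda_{h,i}\le\lambda_i$.

\emph{3) Lower bound.} Take a sequence of grids along which $\lambda_{h,i}$ tends to some $\lambda_*$. For $l\le i$ we have $\delta_hv_{h,l}=0$, so $\|v_{h,l}\|_{1,h}$ is bounded. By Proposition~\ref{prop:lifting} and Rellich's theorem, along a subsequence $\mathcal L_hv_{h,l}$ converges to some $u_l$, strongly in $L^2$ and weakly in $H\Lambda^k\Omega$, and $\|v_{h,l}-Ju_l\|_b\to0$. By Lemma~\ref{lem:residual}(c), the $u_l$ are orthonormal, and $(u_l,u')_\alpha=\lim b(v_{h,l},Ju')=0$ for every closed $u'$. If $u=\sum_lc_lu_l$ and $v_h=\sum_lc_lv_{h,l}$ with $\sum_lc_l^2=1$, then
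\[
\|du\|_\alpha^2=\lim(Wdv_h,du)_\alpha=\lim b(dv_h,Pdu)\le\lambda_*^{1/2}\|du\|_\alpha .
\]
The min--max principle gives $\lambda_i\le\lambda_*$.
\end{proof}

In particular $\lambda_{h,1}\gtrsim1$, which yields the uniform Poincar\'e inequalities
\begin{equation}\label{eq:poincare}
\|v\|_{1,h}\lesssim\|dv\|_b\quad\forall v\in\delta_hX^{k+1},\qquad
\|w\|_{1,h}\lesssim\|\delta_hw\|_b\quad\forall w\in dX^k .
\end{equation}

\section{The cut Yee scheme and its convergence}\label{sec:scheme}

Let $t_m\coloneqq m\Delta t$. Given $u_h^0\in X^k$ and $z_h^{1/2}\in X^{k+1}$, the scheme computes
\begin{equation}\label{eq:scheme}
u_h^{m+1}=u_h^m-\Delta t\,\sN d^\top\sM_{k+1}z_h^{m+\frac12},\qquad
z_h^{m+\frac32}=z_h^{m+\frac12}+\Delta t\,du_h^{m+1}.
\end{equation}
For $k=1$ this is \eqref{eq:yee}, with $\bm H=u_h$, $\bm D=z_h$ and $\bm E=\sM_2\bm D$. No linear system is solved. The matrices are local and agree with Yee's outside the strip, so a step costs $O(h^{-2})$ operations in addition to the $O(h^{-3})$ of Yee's scheme.

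\subsection{Stability}

\begin{thm}[Stability up to the Courant limit]\label{thm:stability}
Assume that $\sqrt3\,c\,\Delta t/h\le\eta<1$. Then $dz_h^{m+1/2}$, $d^\top\sN^{-1}u_h^m$ and the energy
\[
\mathcal H^m\coloneqq\|u_h^m\|_b^2+\|z_h^{m+\frac12}\|_b^2-\Delta t\,b\big(du_h^m,z_h^{m+\frac12}\big)
\]
are independent of $m$. The energy lies between $1-\eta$ and $1+\eta$ times $\|u_h^m\|_b^2+\|z_h^{m+1/2}\|_b^2$.
\end{thm}

\begin{proof}
The first two quantities are conserved because $d^2=0$. Use the second equation of \eqref{eq:scheme} to define $z_h^{-1/2}$. Then $\mathcal H^m=\|u_h^m\|_b^2+b(z_h^{m-1/2},z_h^{m+1/2})$, and its conservation follows from
\[
\|u_h^{m+1}\|_b^2-\|u_h^m\|_b^2=-\Delta t\,b\big(z_h^{m+\frac12},du_h^{m+1}+du_h^m\big)=-b\big(z_h^{m+\frac12},z_h^{m+\frac32}-z_h^{m-\frac12}\big).
\]
By \eqref{eq:Nbounds}, $\sM_k\le\sN^{-1}$. Hence \eqref{eq:courant} gives $\Delta t\|dv\|_b\le2\eta\|v\|_b$ on $X^k$, and Young's inequality proves the last claim.
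\end{proof}

\subsection{Splitting of the consistency error}

Fix a Lipschitz function $\chi$ with compact support in $\Omega\setminus\Gamma$, acting on discrete forms by $(\chi v)_\sigma\coloneqq\chi(x_\sigma)v_\sigma$. Constants may now depend on $\chi$, and we take $h$ so small that the support of $\chi$ stays at a fixed distance from the strip. On this support, the coefficients of $Ju$ differ by $O(h^2)$ from the values of a compatible form $u$ at the Yee points $x_\sigma$.

Lemma~\ref{lem:residual} only gives $(J-P)u=O(h^{3/2})$. The next lemma splits this error into a part with a potential of size $O(h^2)$, and a part that does not propagate and is $O(h^2)$ away from $\Sigma$.

\begin{lemma}[Consistency]\label{lem:split}
Let $u$ and $z$ be compatible forms of degrees $k$ and $k+1$, with $C^2$-norms at most one. Consider the orthogonal decompositions
\[
(J-P)u=r_0+\delta_ha,\qquad (J-P)z=r_0'+da',
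\]
where $dr_0=0$, $a\in dX^k$, $\delta_hr_0'=0$ and $a'\in\delta_hX^{k+1}$. Then
\[
\|a\|_h+\|a'\|_h\lesssim h^2,\qquad \|r_0\|_h+\|r_0'\|_h\lesssim h^{3/2},\qquad
\|\chi r_0\|_h+\|\chi r_0'\|_h+\|\chi(J-P)z\|_h\lesssim h^2 .
\]
\end{lemma}

\begin{proof}
Put $r\coloneqq(J-P)u$. By orthogonality and Lemma~\ref{lem:residual}(a), $\|r_0\|_b+\|\delta_ha\|_b\lesssim\|r\|_b\lesssim h^{3/2}$. The same lemma and the trace inequality \eqref{eq:trace} give, for all $v\in X^k$,
\[
|b(r,v)|=|\langle Ru,v\rangle|\lesssim h^{3/2}\|v\|_{h,S}+h^2\|v\|_h\lesssim h^2\|v\|_{1,h}.
\]
Write $a=dv$ with $v\in\delta_hX^{k+1}$. By \eqref{eq:poincare}, $\|a\|_b^2=b(\delta_ha,v)=b(r,v)\lesssim h^2\|a\|_b$.

The commutator $\sB_j\chi-\chi\sB_j$ has norm $O(h)$. For $j\ne k$ this holds because $\sB_j$ is local. For $j=k$ the commutator is zero, because $\sB_k$ is diagonal outside $S\times S$ and $\chi$ vanishes on $S$. Hence
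\[
\|\chi r\|_h\lesssim\|\chi Ru\|_h+h\|r\|_h\lesssim h^2 .
\]
If $|x_\sigma-x_{\sigma'}|\lesssim h$, then $|\chi(x_{\sigma'})^2-\chi(x_\sigma)^2|\lesssim h|\chi(x_\sigma)|+h^2$. The matrix $d$ is local with entries $O(h^{-1})$, and $dr_0=0$, so
\[
\|d(\chi^2r_0)\|_h\lesssim\|\chi r_0\|_h+h\|r_0\|_h .
\]
We now argue as for Caccioppoli's inequality:
\begin{align*}
\|\chi r_0\|_b^2&=b(\chi r_0,\chi r)-b(\chi r_0,\chi\delta_ha)\\
&=b(\chi r_0,\chi r)-b\big(d(\chi^2r_0),a\big)+O(h)\|\chi r_0\|_b\|\delta_ha\|_b
\lesssim h^2\|\chi r_0\|_b+h^{9/2}.
\end{align*}
Thus $\|\chi r_0\|_h\lesssim h^2$. The estimates for $z$ follow by exchanging $d$ and $\delta_h$, using the second inequality in \eqref{eq:poincare} and the locality of $\delta_h$ on $X^{k+1}$.
\end{proof}

\subsection{Convergence of the spectrum}

By Proposition~\ref{prop:limit}, the kernel of $\delta_hd$ consists of the discrete exact forms and of a complement whose dimension is the $k$-th Betti number of $\Omega$. The next theorem describes the rest of the spectrum.

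\begin{thm}[Second-order eigenvalues]\label{thm:spectrum}
Fix $i\ge1$. For sufficiently small $h$, and with constants depending on $i$,
\[
|\lambda_{h,i}-\lambda_i|\lesssim h^2 .
\]
Let $u$ be a normalised eigenform for $\lambda_i$, and let $u_h$ be the projection of $Ju$ onto $V_h\coloneqq\operatorname{span}\{v_{h,l}:\lambda_l=\lambda_i\}$. Then
\[
\|Ju-u_h\|_h\lesssim h^{3/2},\qquad \|\chi(Ju-u_h)\|_h\lesssim h^2 .
\]
\end{thm}

\begin{proof}
Write $\lambda=\lambda_i$ and apply Lemma~\ref{lem:split} to $u$ and $z=du$. By \eqref{eq:commute}, for every $l$,
\[
\lambda_{h,l}\,b(Ju,v_{h,l})=b(Jz,dv_{h,l}),\qquad \lambda\,b(Pu,v_{h,l})=b(Pz,dv_{h,l}).
\]
Subtracting these identities and inserting the two decompositions, we get
\begin{equation}\label{eq:eigen}
(\lambda_{h,l}-\lambda)\,b(Ju,v_{h,l})=\lambda_{h,l}\,b(a',v_{h,l})-\lambda\,b(a,dv_{h,l}).
\end{equation}
Proposition~\ref{prop:limit}, applied to the two indices adjacent to the cluster of $\lambda$, shows that $|\lambda_{h,l}-\lambda|\gtrsim\lambda_{h,l}\gtrsim1$ for all $l$ with $\lambda_l\ne\lambda$. The families $(v_{h,l})$ and $(\lambda_{h,l}^{-1/2}dv_{h,l})$ are orthonormal, so Bessel's inequality gives
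\[
\sum_{l:\,\lambda_l\ne\lambda}b(Ju,v_{h,l})^2\lesssim\|a'\|_b^2+\|a\|_b^2\lesssim h^4 .
\]
Since $Pu\perp\Ker d$, the projection of $Ju$ onto $\Ker d$ is $r_0$. Therefore $\|Ju-r_0-u_h\|_b\lesssim h^2$, and Lemma~\ref{lem:split} proves the two estimates for $u_h$.

By these estimates and Lemma~\ref{lem:residual}(c), the map $u\mapsto u_h$ from the eigenspace of $\lambda$ to $V_h$ is bounded below for small $h$. The two spaces have the same dimension. So there is an eigenform $u$ of bounded norm with $u_h=v_{h,i}$, for which $b(Ju,v_{h,i})=1$. Taking $l=i$ in \eqref{eq:eigen} gives $|\lambda_{h,i}-\lambda|\lesssim h^2$.
\end{proof}

\subsection{Convergence in the time domain}

\begin{thm}[Second-order fields]\label{thm:time}
Let $(u,z)$ be a smooth solution of \eqref{eq:wave} on $[0,t_{\rm f}]$. Assume that $\sqrt3\,c\,\Delta t/h\le\eta<1$ and that
\begin{equation}\label{eq:initial}
\|u_h^0-Ju(0)\|_h+\|z_h^{1/2}-Pz(t_{1/2})\|_h\lesssim h^2 .
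\end{equation}
Then, for $t_{m+1/2}\le t_{\rm f}$ and with constants depending on the solution, $t_{\rm f}$ and $\eta$,
\begin{align*}
\|u_h^m-Ju(t_m)\|_h+\big\|z_h^{m+\frac12}-Jz(t_{m+\frac12})\big\|_h&\lesssim h^{3/2},\\
\big\|\chi\big(u_h^m-Ju(t_m)\big)\big\|_h+\big\|\chi\big(z_h^{m+\frac12}-Jz(t_{m+\frac12})\big)\big\|_h&\lesssim h^2 .
\end{align*}
If the initial values belong to $C_c^\infty(\Omega\setminus\Gamma)$, then \eqref{eq:initial} holds for $u_h^0=Ju(0)$ and $z_h^{1/2}=Jz(0)+\frac{\Delta t}2du_h^0$.
\end{thm}

\begin{proof}
Let $\partial$ denote the centred difference quotient with step $\Delta t$, and let $O(\cdot)$ refer to $\|\cdot\|_h$. Note that $\Delta t\lesssim h$. Set $e\coloneqq u_h-Ju$ at integer times and $g\coloneqq z_h-Pz$ at half-integer times. Taylor expansion in time, \eqref{eq:wave} and \eqref{eq:commute} give
\[
\partial e=-\delta_hg-(J-P)\dot u+O(h^2),\qquad \partial g=de+(J-P)\dot z+O(h^2).
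\]
Let $r_0(t),a(t),r_0'(t),a'(t)$ be given by Lemma~\ref{lem:split} for $u(t)$ and $z(t)$. They depend linearly on these forms, so their first three time derivatives obey the bounds of that lemma too. Define, at integer and half-integer times respectively,
\[
\tilde e\coloneqq e+r_0-r_0(0)+\dot a',\qquad \tilde g\coloneqq g-r_0'+r_0'(t_{1/2})+\dot a .
\]
We have $dr_0=0$ and $\delta_hr_0'=0$. Moreover, $\partial r_0-\dot r_0$, $\partial r_0'-\dot r_0'$, $\partial\dot a$ and $\partial\dot a'$ are all $O(h^2)$. Therefore
\[
\partial\tilde e=-\delta_h\tilde g+O(h^2),\qquad \partial\tilde g=d\tilde e+O(h^2).
\]
The initial values of $\tilde e$ and $\tilde g$ are $O(h^2)$ by \eqref{eq:initial}. By Theorem~\ref{thm:stability}, the powers of the time-stepping operator are uniformly bounded, so the discrete Duhamel formula gives $\tilde e,\tilde g=O(h^2)$ up to time $t_{\rm f}$. It follows that
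\[
u_h-Ju=r_0(0)-r_0+O(h^2),\qquad z_h-Jz=r_0'-r_0'(t_{1/2})-(J-P)z+O(h^2).
\]
Both estimates now follow from Lemmas~\ref{lem:residual}(a) and~\ref{lem:split}.

For the last claim, put $w\coloneqq z(0)+\frac{\Delta t}2du(0)$. Then $z_h^{1/2}=Jw$ and $Pz(t_{1/2})=Pw+O(h^2)$. Since $w$ vanishes near $\Sigma$, its residual $Rw$ vanishes on $S$ for small $h$. Lemma~\ref{lem:residual}(a) then gives $(J-P)w=O(h^2)$.
\end{proof}

\begin{remark}[Planar cuts suffice]
In the integral over a layer cube in \eqref{eq:ghost}, one may replace $\Sigma$ by a nearby tangent plane and freeze the coefficients on each side. By \eqref{eq:Wbound}, this changes the entries of $\sM_j$ by $O(h)$, and only in $L\times L$. The new terms are still symmetric, nonnegative and bounded as before. Hence Theorem~\ref{thm:ghost}, Lemma~\ref{lem:residual} and their consequences remain true. The assembly then requires only integrals of polynomials over polyhedra.
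\end{remark}

\begin{remark}[Scope]
The results concern smooth, mutually disjoint surfaces that the grid resolves. Edges, corners and junctions of several materials are not covered. For the fields up to $\Sigma$ we have proved order $3/2$ only. The parameters $\gamma_k$ and $\ell$, and hence the size of the stencil along the strip, depend on the material contrast. We have not optimised them, and we report no numerical experiments.
\end{remark}

\end{document}
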